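\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{specialtheorem}{Theorem \ref{special}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pairs}{\tbinom{S}{2}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rel}{\mathcal{R}}
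\DeclareMathOperator{\fq}{fq}
\DeclareMathOperator{\km}{km}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Fr}{Fr}

\title[The concordance light bulb theorem for all orientable surfaces]{The concordance light bulb theorem\\ for all orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two homotopic oriented surfaces $R,R'$ in a compact oriented $4$-manifold $X$ are concordant, given that $R$ has an algebraic dual sphere. Nothing is assumed about the genus, the image of $\pi_1(R)$ in $\pi_1(X)$, or the framing of the dual. It is enough that $H_1(X\setminus R;\Z[\pi_1X])$ be a cyclic group, and we show that this hypothesis cannot be weakened. When the dual is framed, the only obstruction is an integral extension of the Freedman--Quinn invariant. When the dual is a transverse sphere, every value of this obstruction occurs, which classifies the surfaces homotopic to $R$ up to concordance.
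\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $X$ is a compact connected oriented $4$-manifold with fundamental group $\pi$, and $\Sigma$ is a compact connected oriented surface. Manifolds and embeddings are smooth. A \emph{surface in $X$} is a proper embedding $R:\Sigma\to X$. If $\Sigma$ has boundary, then homotopies are fixed on $\partial\Sigma$.

\begin{definition}[Concordance]
Two surfaces $R,R':\Sigma\to X$ are \emph{concordant} if some proper embedding $\Sigma\times I\to X\times I$ restricts to $R\times0$ and $R'\times1$ at the two ends and is a product on $\partial\Sigma\times I$.
\end{definition}

Two submanifolds are concordant exactly when they have concordant parametrizations, so nothing is lost by working with maps.

A \emph{transverse sphere} for $R$ is an embedded sphere with trivial normal bundle that meets $R$ transversely in one point. Gabai's light bulb theorem \cite{G} produces isotopies between homotopic spheres with a common transverse sphere. Miller \cite{M} showed that a transverse sphere for just one of the two spheres yields a concordance, provided some homotopy satisfies a parity condition at the elements of order two in $\pi$. Schwartz \cite{Sc} showed that such a condition is needed, and Schneiderman and Teichner \cite{ST} expressed it through an invariant of Freedman and Quinn \cite{FQ}. The strongest result for spheres is due to Klug and Miller, who build on \cite{FQ} and on work of Stong \cite{St}. Recall that $R$ is \emph{s-characteristic} if $a\cdot R\equiv w_2(a)\pmod 2$ for all $a\in\pi_2(X)$, where $w_2=w_2(X)$.

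\begin{theorem}[{\cite[Thms. 1.5 and 1.8]{KM2}}]\label{known}
Let $R$ and $R'$ be homotopic embedded spheres, and suppose that an immersed sphere meets $R$ transversely in one point. If $R$ is not s-characteristic, then $R$ and $R'$ are concordant if and only if their Freedman--Quinn invariant vanishes. If $R$ is s-characteristic, then they are concordant if and only if the Freedman--Quinn and Stong obstructions both vanish for some immersed concordance.
\end{theorem}

In positive genus, the constructions of concordances in \cite{Su,M,KM1,He} require $\pi_1(\Sigma)\to\pi$ to be trivial. Niu \cite{N} showed that new obstructions appear otherwise, by finding homotopic non-concordant surfaces with a common transverse sphere and with $\pi$ torsion-free. We find the complete set of obstructions, with no condition on $\pi_1(\Sigma)\to\pi$, and we also weaken the dual sphere hypothesis.

Call the components of the preimage of $R$ in the universal cover $\wt X$ the \emph{sheets} of $R$, and write them as $R_s$, $s\in S$. Fix $o\in S$. Its stabilizer $\Gamma\le\pi$ is the image of $\pi_1(\Sigma)$, and $S\cong\pi/\Gamma$. Put
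\[A(R)=H_1\big(\wt X\setminus\textstyle\bigcup_sR_s\big)=H_1(X\setminus R;\Z[\pi]).\]
Our hypothesis will be that the abelian group $A(R)$ is cyclic. The group is zero exactly when $R$ has an \emph{algebraic dual}, meaning a class $a\in\pi_2(X)=H_2(\wt X)$ with $a\cdot R_o=1$ and $a\cdot R_s=0$ for $s\ne o$. It is also cyclic whenever $\Gamma=\pi$, with or without a dual.

\begin{definition}
The surface $R$ is \emph{ordinary} if there is $a\in\pi_2(X)$ such that $a\cdot R_s=0$ for all $s\neq o$ and $a\cdot R_o+w_2(a)$ is odd. Otherwise $R$ is \emph{special}.
\end{definition}

A surface with a framed algebraic dual (one with $w_2(a)=0$) is ordinary. If $A(R)=0$ or $\Gamma=\pi$, then special means the same as s-characteristic (Lemma \ref{blocks}).

Let $\pairs$ be the set of two-element subsets of $S$, and let $\Theta_{tu}\le\pi$ be the stabilizer of the subset $\{t,u\}$. The curves along which different sheets cross during a homotopy $h$ of $R$ define a class $\fq(h)$ in
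\[Q(R)=H_1\big(X;\Z[\pairs]\big)\cong\bigoplus_{\{t,u\}\in\binom S2/\pi}H_1(\Theta_{tu};\Z).\]
When $\Gamma=1$, this is the $\F$-vector space spanned by the elements of order two in $\pi$, and $\fq(h)$ is the count of Freedman and Quinn. In general $Q(R)$ need not be a torsion group.

\begin{theorem}\label{ordinary}
Let $R$ be an ordinary surface in $X$ with $A(R)$ cyclic. A surface $R'$ is concordant to $R$ if and only if $\fq(h)=0$ for some homotopy $h$ from $R$ to $R'$.
\end{theorem}

Special surfaces carry two more obstructions, both coming from spin structures.

\begin{theorem}\label{special}
Let $R$ be a special surface in $X$ with $A(R)$ cyclic. A surface $R'$ is concordant to $R$ if and only if, for some homotopy $h$ from $R$ to $R'$, the class $\fq(h)$, a class $\rho(h)\in H_1(\Sigma;\F)$, and a spin bordism invariant $\km(h)$ all vanish.
\end{theorem}

The definitions and the precise statement are in Section \ref{specialsec}. When $R$ is a sphere with an algebraic dual, $\rho$ is zero and $\km(h)$ lies in $H_1(X;\F)$, as Stong's obstruction does.

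The group of self-homotopies of $R$ acts affinely on $Q(R)$, and the values of $\fq$ on homotopies from $R$ to $R'$ form one orbit. Under the hypothesis of \cite{M}, this gives a classification.

\begin{theorem}\label{classification}
If $R$ has a transverse sphere, then $\fq$ induces a bijection from the set of concordance classes of surfaces homotopic to $R$ onto the set of orbits in $Q(R)$.
\end{theorem}

For example, for each $k$ there is a homotopy class of tori in $(S^1\times S^3)\#(S^2\times S^2)$ whose concordance classes are parametrized in this way by $\Z^k$ (Example \ref{tori}).

The hypothesis on $A(R)$ in Theorem \ref{ordinary} is the best possible. Let $R^+$ denote $R$ with one trivial handle added, so that $A(R^+)=A(R)$.

\begin{theorem}\label{sharp}
Let $R$ be any surface in $X$.
\begin{enumerate}
\item If $A(R)$ is not cyclic, then there is a homotopy $h$ with $\fq(h)=0$ from $R^+$ to a surface that is not concordant to $R^+$.
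\item If $R$ is a sphere and $\bigwedge^2_{\Z}A(R)\ne0$, then in $X\#(S^2\times S^2)$ there is a homotopy $h$ with $\fq(h)=0$ from $R$ to a sphere that is not concordant to $R$.
\end{enumerate}
\end{theorem}

Thus, for ordinary $R$, the conclusion of Theorem \ref{ordinary} holds for $R^+$ if and only if $A(R)$ is cyclic. Finally, here are two situations with no obstruction at all.

\begin{corollary}
Every surface homotopic to $R$ is concordant to $R$ in each of the following cases.
\begin{enumerate}
\item $R$ has a framed algebraic dual, $\pi$ has no element of order two, and $\Gamma$ is malnormal in $\pi$.
\item $\pi_1(\Sigma)\to\pi$ is onto and $R$ is not s-characteristic.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{ordinary} applies in both cases. In (i), only the identity fixes two different sheets, so each $\Theta_{tu}$ has order at most two and is therefore trivial. In (ii), $\pairs$ is empty. Either way $Q(R)=0$.
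\end{proof}

As in the work of Kervaire \cite{K}, Sunukjian \cite{Su}, and Klug and Miller \cite{KM1}, we obtain a concordance by ambient surgery on an embedded $3$-manifold. To find that $3$-manifold we use a $\pi$-equivariant form of the Pontryagin--Thom construction with which Sanderson \cite{Sa} computed link bordism; see also \cite{CKSS}. We use neither the light bulb theorem nor Theorem \ref{known}.

\subsection*{Organization}\mbox{}

{\bf Section \ref{fqsec}:} We define $\fq$ for an arbitrary surface.

{\bf Section \ref{singsec}:} We construct and compare cobordisms with one singular point.

{\bf Section \ref{specialsec}:} We define $\rho$ and $\km$, and restate Theorem \ref{special}.

{\bf Section \ref{proofsec}:} We prove Theorems \ref{ordinary} and \ref{special}.

{\bf Section \ref{lastsec}:} We prove Theorems \ref{classification} and \ref{sharp}, and give examples.

\section{The Freedman--Quinn invariant of an arbitrary surface}\label{fqsec}

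\subsection{Sheets}
The homology sequence of $\wt X$ and the complement of the sheets gives an exact sequence
\begin{equation}\label{Aseq}
\pi_2(X)\xrightarrow{\ \lambda\ }\Z[S]\longrightarrow A(R)\longrightarrow0,\qquad\lambda(a)=\sum_s(a\cdot R_s)\,s,
\end{equation}
in which $s$ maps to the meridian $m_s$ of $R_s$. A homotopy from $R$ to $R'$ identifies their sets of sheets and preserves $\lambda$. So our hypotheses depend only on the homotopy class of $R$.

Call $C\subset S$ \emph{characteristic} if $w_2(a)\equiv\sum_{s\in C}a\cdot R_s\pmod2$ for all $a\in\pi_2(X)$.

\begin{lemma}\label{blocks}
Suppose that $A(R)$ is cyclic, and let $t\in S$.
\begin{enumerate}
\item The meridian $m_t$ generates $A(R)$, and the map $\lambda^t:\pi_2(X)\to\Z[S\setminus t]$ obtained from $\lambda$ by omitting the coordinate $t$ is onto.
\item If $R$ is special, then $t$ lies in exactly one characteristic set.
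\item If $A(R)=0$ or $\Gamma=\pi$, then $R$ is special if and only if it is s-characteristic.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subgroup of a cyclic group is invariant under all automorphisms. Hence $\langle m_t\rangle$ is $\pi$-invariant and contains every $m_s$. With \eqref{Aseq}, this proves (i).

If $R$ is special, then the homomorphism $a\mapsto w_2(a)+a\cdot R_t\in\F$ vanishes on $\ker\lambda^t$. It therefore factors uniquely through $\lambda^t$. Such factorizations correspond to characteristic sets containing $t$, which proves (ii).

An s-characteristic surface is always special. If $A(R)=0$, then $\lambda$ is onto, so there is at most one characteristic set, and (ii) shows that for special $R$ this set is $S$. If $\Gamma=\pi$, then $S=\{t\}$ and (ii) applies directly.
\end{proof}

In case (ii), the nonempty characteristic sets partition $S$ and are permuted transitively by $\pi$. We call them \emph{blocks}.

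\subsection{Double curves}

\begin{notation}
Let $W=X\times I$ and $M=\Sigma\times I$. Let $W_\Gamma=\wt W/\Gamma=\wt W\times_\pi S$.
\end{notation}

A map of a compact oriented manifold $Y$ to $W$ is \emph{labeled} if it comes with a lift to $W_\Gamma$. Equivalently, the pullback of $\wt W$ to $Y$ comes with an equivariant locally constant function to $S$. We write $Y_s$ for the part of this pullback with label $s$. Then $Y_o\to Y$ is a principal $\Gamma$-bundle, which we call the \emph{$\Gamma$-cover} of $Y$. We use the same terms in $X$ and in $W\times I$.

The track $M\to W$ of a homotopy $h$ from $R$ to $R'$ is labeled, by extending the tautological labeling of $R$. It embeds $\partial M$ in $\partial W$ and defines a class $z(h)\in H_3(W_\Gamma,\partial M)$.

\begin{definition}
Let $Y\to W$ be a generic labeled proper map of a $3$-manifold, with boundary $\partial M$. Consider the unordered pairs of points, one in $Y_t$ and one in $Y_u$ for some $t\neq u$, that have the same image in $\wt W$. Modulo $\pi$, these pairs form a closed oriented $1$-manifold with a map to $\wt W\times_\pi\pairs$. Its homology class is $\fq(Y)\in Q(R)$. We write $\fq(h)$ when $Y$ is a generic perturbation of the track of $h$.
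\end{definition}

The $1$-manifold is compact because nearby points of $Y$ with the same image in $W$ have the same image in $W_\Gamma$. Its orientation does not depend on the order of $t$ and $u$, because the codimension is even. This class is a homological version of the double point invariants of Dax \cite{D} and of Hatcher and Quinn \cite{HQ}. The mod $2$ counts in \cite{N} are its images under the maps $\Theta_{tu}\to\Z/2$ that record whether $t$ and $u$ are exchanged.

\begin{lemma}\label{fqhom}
The class $\fq(Y)$ depends only on $[Y]\in H_3(W_\Gamma,\partial M)$.
\end{lemma}

\begin{proof}
Oriented bordism agrees with homology in degree three. So two maps in the same class are bordant rel boundary over $W_\Gamma$. Map the bordism properly and generically to $W\times I$. Its double points with different labels form the required homology.
\end{proof}

For a concatenation of homotopies we have
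\begin{equation}\label{additive}
\fq(h*h')=\fq(h)+h^*\fq(h'),
\end{equation}
where $h^*$ is induced by the identification of sheets along $h$. Hence $j\cdot x=\fq(j)+j^*x$ defines an action on $Q(R)$ of the group of homotopy classes of self-homotopies $j$ of $R$. This is the action in Theorem \ref{classification}.

\section{Cobordisms with one singular point}\label{singsec}

Fix a homotopy $h$ from $R$ to $R'$. Fix also a small ball $B$ in the interior of $W$ and a lift $\wt B\subset\wt W$. Let $W^\circ=W\setminus\operatorname{int}B$, and let $B_\Gamma$ be the preimage of $B$ in $W_\Gamma$.

\begin{definition}
A \emph{cobordism for $h$} is a labeled proper submanifold $Y\subset W$ with boundary $\partial M$ that represents $z(h)$. A \emph{singular cobordism for $h$} is a labeled proper submanifold $Y\subset W^\circ$ with $Y\cap\partial W=\partial M$ that represents $z(h)$ in $H_3(W_\Gamma,\partial M\cup B_\Gamma)\cong H_3(W_\Gamma,\partial M)$. Its \emph{link} is the surface $Y\cap\partial B$. An \emph{ambient bordism} between two such objects is a labeled proper submanifold of $W\times I$ or $W^\circ\times I$ that joins them and meets $\partial W\times I$ in $\partial M\times I$.
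\end{definition}

\subsection{The Pontryagin--Thom construction}
Regard $\CP^\infty$ as the Thom space of the universal oriented plane bundle, with a hyperplane as zero section. Put
\[T=\bigvee_{s\in S}\CP^\infty,\]
with $\pi$ permuting the summands. Taking preimages of the hyperplanes identifies homotopy classes of equivariant maps $\wt W^\circ\to T$, prescribed over $\partial W$, with ambient bordism classes of labeled submanifolds. Such maps are sections of a bundle over $W^\circ$ with fiber $T$, so obstruction theory with local coefficients applies to them.

Likewise $\pi_4(T)$ is the bordism group of oriented surface links in $S^4$ with components labeled by $S$. The link of a singular cobordism $Y$, lifted to $\partial\wt B$, defines $\ell(Y)\in\pi_4(T)$. If $\ell(Y)=0$, then $Y$ can be capped off inside $B$ to give a cobordism for $h$.

Let $\iota_s\in\pi_2(T)=\Z[S]$ be the standard generators. The weak product $\Pi$ of the summands of $T$ is a $K(\Z[S],2)$. It is obtained from $T$ by attaching a $4$-cell along each Whitehead product $[\iota_t,\iota_u]=[\iota_u,\iota_t]$ with $t\ne u$, followed by cells of dimension at least six. Therefore
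\[\pi_3(T)\cong\pi_4(\Pi,T)\cong\Z[\pairs]\]
as $\pi$-modules. The class $[\iota_t,\iota_u]$ corresponds to a Hopf link labeled by $t$ and $u$. Let $\eta$ denote the Hopf map and its suspensions, and put $\eta_{tu}=[\iota_t,\iota_u]\circ\eta\in\pi_4(T)$. This class has order at most two. It corresponds to the link
\[L_{tu}=S^1\times(\text{Hopf link})\subset S^1\times D^3\subset S^4,\]
where the circle has the framing that represents $\eta$.

We will use the following standard fact twice. If $Z$ is simply connected and $j$ is the inclusion of $S^3$ in $Z\vee S^3$, then
\begin{equation}\label{wedge}
\pi_4(Z\vee S^3)=\pi_4(Z)\oplus[\pi_2(Z),j]\oplus\langle j\circ\eta\rangle.
\end{equation}
When $\pi_2(Z)=\Z$, the last two components of a class are detected in its mapping cone by the cup product $H^2\otimes H^3\to H^5$ and by $Sq^2$, applied to the class dual to $S^3$.

\begin{lemma}\label{pi4}
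The group $\pi_4(T)$ is generated by the classes $\eta_{tu}$ and $[\iota_s,[\iota_t,\iota_u]]$ with $t\neq u$. Moreover $[\iota_t,[\iota_t,\iota_u]]=\eta_{tu}$.
\end{lemma}

\begin{proof}
The $4$-cells of $T$ are attached along the classes $\iota_s\circ\eta$, which are linearly independent in $\pi_3(\bigvee S^2)$. So $\pi_4(\bigvee S^2)\to\pi_4(T)$ is onto. By Hilton's theorem \cite{Hi}, the source is generated by the listed classes and the classes $\iota_s\circ\eta\circ\eta$. The latter vanish in $T$.

The homotopy fiber of $\CP^\infty\vee\CP^\infty\to\CP^\infty\times\CP^\infty$ is $S^3$, included by $\pm[\iota_t,\iota_u]$, and this fibration is the sphere bundle of the sum of the two tautological line bundles. Over $\CP^1\times\pt$ it is the nontrivial $S^3$-bundle over $S^2$, with a section representing $\iota_t$. By \eqref{wedge}, the top cell of this non-spin $5$-manifold gives the relation $\pm[\iota_t,[\iota_t,\iota_u]]+\eta_{tu}=0$ in $T$.
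\end{proof}

\begin{proposition}\label{existence}
If $\fq(h)=0$, then there is a singular cobordism for $h$.
\end{proposition}

\begin{proof}
Take the Thom map $\partial W_\Gamma\to\CP^\infty$ of a thin neighborhood of $\partial M$. The obstruction to a compactly supported extension over $W_\Gamma$ is dual to $[\partial M]=0\in H_2(W_\Gamma)$. The group $H^2_c(W_\Gamma,\partial W_\Gamma)\cong H_3(W_\Gamma)$ acts on the extensions, and adds to the homology class of the preimage $Z$ of the hyperplane. We may therefore choose an extension with $[Z]=z(h)$.

The translates of this map are the coordinates of an equivariant map $\wt W\to\Pi$ that sends $\partial\wt W$ into $T$. The first obstruction to deforming it into $T$ rel boundary lies in $H^4(W,\partial W;\Z[\pairs])\cong Q(R)$. The $\{t,u\}$-coordinate of an element of $\pi_4(\Pi,T)$ is its intersection number with the locus where the coordinates $t$ and $u$ both lie in the hyperplane. So the obstruction is dual to $\fq(Z)$, which is $\fq(h)=0$ by Lemma \ref{fqhom}. Over $W^\circ$ there is no further obstruction, since $H^5(W^\circ,\partial W)\cong H_0(W^\circ,\partial B)$ vanishes with all local coefficients.
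\end{proof}

\subsection{Two moves}
The involution $(x,y)\mapsto(y,x)$ of $S^3\subset\mathbb C^2$ preserves orientation and exchanges the oriented components of the Hopf link $\{xy=0\}$. Deleting a ball about a fixed point gives a Hopf link in $D^3$ with the same symmetry. Let $\Theta_{tu}$ act on this pair through its action on $\{t,u\}$. A connected manifold $P$ with a homomorphism $\pi_1(P)\to\Theta_{tu}$ then carries a flat $D^3$-bundle $N(P)$, containing a bundle $E(P)$ of Hopf links labeled by $t$ and $u$.

\begin{construction}\label{moves}
Let $Y$ be a singular cobordism for $h$.
\begin{enumerate}
\item Let $P$ be a closed connected oriented surface in the interior of $W$, with a lift to $\wt W/\Theta_{tu}$, that meets $B$ in a standard disk. Put $P^\circ=P\cap W^\circ$. Since $P^\circ$ is homotopy equivalent to a graph and $T$ is simply connected, an ambient bordism supported near $P^\circ$ makes $Y$ disjoint from $P^\circ$. Identify a thin tubular neighborhood of $P^\circ$ with $N(P^\circ)$, preserving orientations; both bundles are trivial. A \emph{Hopf move} adds $E(P^\circ)$ to $Y$. If $P$ is a sphere, we call it a \emph{sphere move}.
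\item Let $\alpha\subset W^\circ\setminus Y$ be an arc with ends on $\partial B$, with a lift to $\wt W$. Let $L\subset D^4$ be a labeled closed surface link. An \emph{arc move} adds $\alpha\times L\subset\alpha\times D^4$ to $Y$.
\end{enumerate}
\end{construction}

Neither move changes the map to $T$ over a generic $2$-skeleton, so the result is again a singular cobordism for $h$.

\begin{proposition}\label{uniqueness}
Any two singular cobordisms for $h$ are related by Hopf moves, arc moves and ambient bordisms.
\end{proposition}

\begin{proof}
The successive obstructions to a homotopy between the two maps to $T$ lie in
\[H^k(W^\circ,\partial W;\pi_k(T))\cong H_{5-k}(W,B;\pi_k(T)),\qquad 2\le k\le5.\]
For $k=2$ the obstruction is the difference of the two homology classes, which is zero. So assume that the maps agree over the $2$-skeleton.

For $k=3$ the group is $\bigoplus H_2(\wt W/\Theta_{tu})$. Represent the difference class by connected surfaces $P$, embedded in $W$ and disjoint from the $2$-skeleton. A Hopf move along $P$ changes the difference cocycle by $\pm[\iota_t,\iota_u]$ at each point where $P^\circ$ crosses a $3$-cell. So Hopf moves make the difference class zero, and after a homotopy the maps agree over the $3$-skeleton.

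For $k=4$ the group is generated by arcs with coefficients in $\pi_4(T)$, and arc moves remove the difference class in the same way. For $k=5$ the group is zero.
\end{proof}

For $a\in\pi_2(X)$ and $t\neq u$, put
\[r(a;t,u)=\sum_{s\in S}(a\cdot R_s)\,[\iota_s,[\iota_t,\iota_u]]+w_2(a)\,\eta_{tu}.\]
Let $\Rel\le\pi_4(T)$ be the subgroup generated by these elements.

\begin{lemma}\label{spheremove}
A sphere move with labels $t,u$ along a sphere in the class $a$ changes $\ell(Y)$ by $\pm r(a;t,u)$. Hence sphere moves can change $\ell(Y)$ by any element of $\Rel$.
\end{lemma}

\begin{proof}
Let $N\supset B$ be a tubular neighborhood of the sphere, lifted so as to contain $\wt B$. Then $N\setminus\operatorname{int}B$ deformation retracts to $Z=\partial N\cup D^3$, where $D^3$ is a fiber. The space $Z$ is simply connected, and $\pi_2(Z)=\pi_2(N)$ is generated by a class $\sigma$ that maps to $\sum(a\cdot R_s)\iota_s$ in $T$. After the move, the map $Z\to T$ is the pinch map $Z\to Z\vee S^3$ on the fiber, followed by the old map on $Z$ and by $\pm[\iota_t,\iota_u]$ on $S^3$.

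The sphere $\partial B$ is the attaching map of the top cell of $N$. Apply \eqref{wedge} to its image in $Z\vee S^3$. The class dual to $S^3$ pulls back to the Thom class $U\in H^3(N,\partial N)$. The product of $U$ with a generator of $H^2(N)$ generates $H^5(N,\partial N)$, and $Sq^2U=w_2\cup U$. So the last two components are $\pm[\sigma,j]$ and $w_2(a)\,j\circ\eta$, which proves the formula. Every class $a$ is represented by an embedded sphere in the $5$-manifold $W$, and replacing $a$ by $-a$ reverses the sign.
\end{proof}

\section{The obstructions for special surfaces}\label{specialsec}

In this section $R$ is special and $A(R)$ is cyclic. Let $C$ be the block containing $o$, and let $\pi_C\ge\Gamma$ be its stabilizer. If $R$ is s-characteristic, then $C=S$ and $\pi_C=\pi$.

\subsection{Spin structures}\label{spinsec}
We recall a standard construction; compare \cite{KT}. A spin structure is viewed as a double cover of the oriented frame bundle $\Fr$. Let $Z$ be an oriented proper submanifold of codimension two, dual to $w_2$, in an oriented simply connected manifold $V$. Then $V\setminus Z$ has a spin structure that extends across no component of $Z$. This \emph{characteristic structure} is unique up to isomorphism, since meridians generate $H_1(V\setminus Z)$.

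Given a frame $e$ of $Z$ and a unit normal vector $v$, form the frame $(e,v,iv)$ at the point pushed off along $v$. Here $i$ is the quarter turn of the normal plane. As $v$ goes once around its circle, this loop of frames lifts to a loop in the characteristic structure, because that structure does not extend across $Z$. So the double cover descends to $\Fr Z$. This gives a natural \emph{induced} spin structure on $Z$.

For a link in $D^3$, the characteristic structure is the standard one twisted by the double cover branched along the link. An unknot therefore receives the bounding structure. Each component of a Hopf link receives the nonbounding structure, since its Seifert push-off links the other component once.

Fix the characteristic structure on $\wt X\setminus\bigcup_{s\in C}R_s$. Its automorphisms that cover elements of $\pi_C$ form a central extension $\ol\pi_C$ of $\pi_C$ by $\Z/2$. Let $\ol\Gamma$ be the preimage of $\Gamma$. A \emph{$\ol\Gamma$-structure} on an oriented manifold $V$ with a $\Gamma$-cover is a spin structure on the cover together with a lift of the $\Gamma$-action to $\ol\Gamma$, in which the central element exchanges the two points over each frame. There is one obstruction to extending such a structure from $V'\subset V$ to $V$. It lies in $H^2(V,V';\F)$, and if it vanishes the extensions form a torsor over $H^1(V,V';\F)$. We define $\ol\pi_C$-structures in the same way.

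Let $Y$ be a singular cobordism. The submanifold $\bigcup_{s\in C}Y_s$ is dual to $w_2$, since this can be checked on $H_2(\wt X\times0)$. Its characteristic structure extends the one fixed over $\wt X\times0$, uniquely up to unique isomorphism, so the action of $\ol\pi_C$ extends as well. The induced structure on $Y_o$ is thus a $\ol\Gamma$-structure on $Y$. The same applies to cobordisms and to ambient bordisms.

The moves of Construction \ref{moves} do not change the structure on the part of $Y$ already present. Indeed, the new part lies in a neighborhood of a submanifold of codimension at least three. The complement of the lifts of this neighborhood is simply connected, so the characteristic structure on it is unique.

\subsection{The Arf invariants of the link}
Let $L\subset S^4$ be a labeled surface link. Give $L_s$ the spin structure induced by the sublink whose labels lie in the block of $s$. The Arf invariant $\Omega_2^{\mathrm{spin}}\cong\F$ then defines a homomorphism
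\[\Arf:\pi_4(T)\to\F[S],\qquad[L]\mapsto\sum_s\Arf(L_s)\,s.\]
If $t$ and $u$ lie in one block, then each torus of $L_{tu}$ is a product of two nonbounding circles, and so has Arf invariant one. This holds for $t=u$ as well.

\begin{lemma}\label{arf}
The kernel of $\Arf$ is $\Rel$. Its image is the subspace $\mathcal I$ of elements whose coefficients sum to zero over each block.
\end{lemma}

\begin{proof}
Perform a sphere move on the product cobordism of $R$. It adds two solid tori, so the two new components of the link are spin boundaries. By Lemma \ref{spheremove}, $\Rel\subset\ker\Arf$.

Let $s\neq t$. By Lemma \ref{blocks} there is $a$ with $\lambda^t(a)=s$, and $w_2(a)+a\cdot R_t$ is odd exactly when $s$ lies in the block of $t$. By Lemma \ref{pi4}, the relation $r(a;t,u)=0$ in $\pi_4(T)/\Rel$ reads
\[[\iota_s,[\iota_t,\iota_u]]=\begin{cases}\eta_{tu}&\text{if $s$ lies in the block of $t$,}\\0&\text{otherwise.}\end{cases}\]
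So the $\eta_{tu}$ generate the quotient. Taking $s=u$ shows that $\eta_{tu}=0$ there if $t$ and $u$ lie in different blocks. For distinct $s,t,u$ in one block, the Jacobi identity gives $\eta_{st}+\eta_{tu}+\eta_{us}=0$. Hence $t+u\mapsto\eta_{tu}$ defines a surjection $\mathcal I\to\pi_4(T)/\Rel$. Its composite with $\Arf$ is the inclusion of $\mathcal I$, and both claims follow.
\end{proof}

\subsection{The invariants $\rho$ and $\km$}
Let $\Omega$ be the relative bordism group of compact $3$-manifolds with a $\ol\Gamma$-structure and a section of the $\Gamma$-cover over the boundary. The section makes the boundary a spin surface, and a manifold represents zero if its section extends over the interior. Since $\Omega_3^{\mathrm{spin}}=0$, the exact sequence of the pair shows that the bordism group of closed $3$-manifolds with $\ol\Gamma$-structure injects into $\Omega$.

For $\gamma\in\Gamma$, let $\tau(\gamma)\in\Omega$ be the class of $T^2\times I$, where $T^2$ has Arf invariant one, the cover has a global section $\sigma$, and the sections at the two ends are $\sigma$ and $\gamma\sigma$. Stacking cylinders shows that $\tau$ is a homomorphism, and $2\tau=0$ since $\Omega_2^{\mathrm{spin}}\cong\F$. Translating the section over a boundary component $F$ by $\gamma$ changes a class in $\Omega$ by $\Arf(F)\tau(\gamma)$.

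Let $J\subset\F[\pi]$ consist of the elements whose coefficients sum to zero over each coset $\pi_Cg$. Define
\begin{align*}
\wt\K&=(\Omega\oplus J)\big/\big\langle(\tau(\gamma),\gamma g+g):\gamma\in\Gamma,\ g\in\pi\big\rangle,\\
\K&=\wt\K\big/\big\langle(0,y+yg):y\in J,\ g\in\pi\big\rangle.
\end{align*}
The right $\pi$-module $J$ is induced from the augmentation ideal of $\F[\pi_C]$, so its coinvariants are $H_1(\pi_C;\F)$. Thus
\[\K\cong\big(\Omega\oplus H_1(\pi_C;\F)\big)\big/\big\langle(\tau(\gamma),[\gamma]):\gamma\in\Gamma\big\rangle.\]

Let $Y$ be a singular cobordism for $h$, and suppose that its $\ol\Gamma$-structure on $\partial M$ has been extended over $M$. The boundary of $Y\cup-M$ is the link of $Y$. Choose a section over each component $F$ of the link. It lies on $g_F\,\partial\wt B$ for some $g_F\in\pi$, and the label of $F$ on $\partial\wt B$ is $g_F^{-1}o$. Put
\begin{equation}\label{kappa}
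\kappa(Y)=\Big([Y\cup-M],\ \sum_F\Arf(F)\,g_F\Big)\in\wt\K.
\end{equation}
The second entry lies in $J$ by Lemma \ref{arf}. The relations in $\wt\K$ make $\kappa(Y)$ independent of the sections.

It remains to describe the indeterminacy. Take distinct $t,u\in C$, a closed connected oriented surface $P$ with a homomorphism $\pi_1(P)\to\Theta_{tu}\le\pi_C$, and a $\ol\pi_C$-structure on $N(P^\circ)$, where $P^\circ$ is $P$ minus a disk. Twist this structure by the fiberwise double cover that is branched along $E(P^\circ)$ and trivialized on the boundary of each fiber. This induces a $\ol\Gamma$-structure on $E(P^\circ)$, whose two boundary tori have equal Arf invariants. Let a section of the $\pi_C$-cover over $\partial P^\circ\times D^3$ play the role of $\partial\wt B$. Then \eqref{kappa}, applied to $E(P^\circ)$, gives an element of $\K$, which we call a \emph{Hopf class}. Reversing the orientation of $P$ gives its negative.

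If $\Sigma$ is closed, let $\omega\in\Omega$ be the product of $R$, with its induced $\ol\Gamma$-structure, and the nonbounding circle. Otherwise let $\omega=0$. In both cases $2\omega=0$. Let $\Delta\le\K$ be generated by $(\omega,0)$ and the Hopf classes.

\begin{definition}
Suppose that $\fq(h)=0$, and let $Y$ be a singular cobordism for $h$. Let
\[\rho(h)\in H^2(M,\partial M;\F)\cong H_1(\Sigma;\F)\]
be the obstruction to extending the $\ol\Gamma$-structure on $\partial M\subset\partial Y$ over $M$. If $\rho(h)=0$, let $\km(h)$ be the image of $\kappa(Y)$ in $\K/\Delta$.
\end{definition}

\begin{proposition}\label{effects}
The invariants $\rho(h)$ and $\km(h)$ are well defined. More precisely:
\begin{enumerate}
\item Ambient bordisms and sphere moves preserve $\kappa(Y)\in\wt\K$.
\item Arc moves can change $\kappa(Y)$ by exactly the elements of $\ker(\wt\K\to\K)$.
\item Hopf moves and changes of the structure on $M$ can change the image of $\kappa(Y)$ in $\K$ by exactly the elements of $\Delta$.
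\end{enumerate}
\end{proposition}

\begin{proof}
Moves and ambient bordisms preserve the structure on $\partial M$, so $\rho(h)$ is well defined by Proposition \ref{uniqueness}. We carry the chosen extension over $M$ along with them. The claim for $\km(h)$ then follows from (i)--(iii).

(i) Choose $g_s\in\pi$ with $g_ss=o$ for each $s$, and use $g_F=g_s$ for all components with label $s$. These sections extend over the part of an ambient bordism that lies in $\partial B\times I$. So both entries of \eqref{kappa} are preserved. A sphere move adds two solid tori with trivial $\Gamma$-covers, and these contribute zero to both entries.

(ii) Let the lifted arc run from $\wt B$ to $g\wt B$. Choose a section over each component $\alpha\times F$ of $\alpha\times L$. Its ends lie on $g_F\,\partial\wt B$ and $g_Fg\,\partial\wt B$. So $\kappa(Y)$ changes by $(0,y+yg)$, where $y=\sum\Arf(F)g_F$ lies in $J$ by Lemma \ref{arf}. If $g_1,g_2$ lie in one coset of $\pi_C$, then $L=L_{tu}$ with $t=g_1^{-1}o$ and $u=g_2^{-1}o$ gives $y=g_1+g_2$. These elements span $J$, and $g$ is arbitrary.

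(iii) The structures on $M$ form a torsor over $H^1(M,\partial M;\F)\cong H_2(\Sigma;\F)$. If $\Sigma$ is closed there are two. They differ by regluing along $\Sigma\times\frac12$ with the central element, which changes the bordism class by $\omega$.

Consider a Hopf move whose labels lie in different blocks. Then $E(P^\circ)$ is a trivial circle bundle whose fibers have the bounding structure. Its $\ol\Gamma$-structure extends over the associated disk bundle, whose remaining boundary consists of solid tori with trivial covers. So the move contributes zero.

If the labels lie in one block, translate them into $C$. The characteristic structure of $Y$ gives a $\ol\pi_C$-structure on $N(P^\circ)$. By uniqueness, the structure after the move is its fiberwise twist. So the move adds a Hopf class, up to multiplying the $g_F$ on the right by a common element, which has no effect in $\K$. Conversely, every homomorphism $\pi_1(P)\to\Theta_{tu}$ is realized by an embedding of $P$ in $W$. Changing the identification of the tubular neighborhood by maps $P^\circ\to SO(3)$ changes the $\ol\pi_C$-structure by any element of $H^1(P^\circ;\F)$. So every Hopf class occurs.
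\end{proof}

\begin{specialtheorem}
Let $R$ be a special surface in $X$ with $A(R)$ cyclic. A surface $R'$ is concordant to $R$ if and only if there is a homotopy $h$ from $R$ to $R'$ with
\[\fq(h)=0\in Q(R),\qquad\rho(h)=0\in H_1(\Sigma;\F),\qquad\km(h)=0\in\K/\Delta.\]
\end{specialtheorem}

\begin{remark}
If $\Gamma=\pi$, then there are no Hopf classes and $\K/\Delta=\Omega/\langle\omega\rangle$. If $\Gamma=1$, then $\K/\Delta=H_1(\pi_C;\F)$. To see the latter, note that $\Omega=0$ and that $\Theta_{tu}$ has order at most two. Every class in $H^2(\Theta_{tu};\F)$ then vanishes on the oriented surface $P$, so each $\ol\pi_C$-structure on $N(P^\circ)$ extends over $N(P)$. The boundary tori of $E(P^\circ)$ are therefore spin boundaries, and all Hopf classes vanish. We neither need nor verify that $\km$ agrees with Stong's formula in this case.
\end{remark}

\section{Proof of Theorems \ref{ordinary} and \ref{special}}\label{proofsec}

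The conditions are necessary. A concordance is homotopic rel boundary to the track of its projection $h$ to $X$. It is therefore a cobordism for $h$, and we may assume that it misses $B$. It has no double points, so $\fq(h)=0$. Giving $M$ the structure of the concordance shows, in the special case, that $\rho(h)=0$ and $\km(h)=0$.

The converse has three steps, of which we treat the last two first.
\begin{enumerate}[1.]
\item Remove the singular point, to obtain a cobordism for $h$.
\item Simplify the fundamental group of its complement.
\item Surger it to $\Sigma\times I$ inside $X\times I$.
\end{enumerate}

\subsection{From a cobordism to a concordance}
For a cobordism $Y$, write $U_Y=\wt W\setminus\bigcup_sY_s$.

\begin{lemma}\label{cyclic}
If $A(R)$ is cyclic, then every cobordism for $h$ is ambiently bordant to a connected cobordism $Y$ such that $\pi_1(U_Y)$ is generated by a meridian of $Y_o$.
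\end{lemma}

\begin{proof}
Take an arc with ends on $Y$ and interior off $Y$, whose lifts join points with the same label. Oriented surgery on $Y$ along this arc is realized by an ambient bordism. By van Kampen's theorem, its effect on $G=\pi_1(W\setminus Y)$ is to identify the meridians at the two ends of the arc. Use such surgeries to make $Y$ connected. Since $Y$ contains $R$, each $Y_s$ is then connected. Hence $H_1(U_Y)=\operatorname{coker}\lambda=A(R)$.

Let $m\in G$ be a meridian of $Y_o$. We can make any two conjugates $m',m''$ of $m$ commute, as follows. In a small ball off $Y$, insert the link
\[S^2\times(\text{Hopf link})\subset S^2\times D^3\subset\partial(D^3\times D^3),\]
with the labels of $m'$ and $m''$. It bounds $D^3\times(\text{Hopf link})$, so the insertion is an ambient bordism. The complement of this link in $S^5$ has fundamental group $\Z^2$, generated by the two meridians. Join its components to $Y$ along arcs that identify these meridians with $m'$ and $m''$. The result is connected and has group $G/\langle\!\langle[m',m'']\rangle\!\rangle$.

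The group $K=\pi_1(U_Y)$ is the normal closure of $m$ in $G$, and $m$ generates $K/[K,K]$ by Lemma \ref{blocks}. Let $g_1,\dots,g_n$ be a generating set of $G$ that is closed under inverses. Write $g_img_i^{-1}=m^{k_i}c_i$ with $c_i\in[K,K]$. Each $c_i$ is a finite product of commutators of conjugates of $m$. Kill all these commutators as above. In the new group $\langle m\rangle$ is normal, so it equals the new $K$.
\end{proof}

\begin{proposition}\label{surgery}
Let $A(R)$ be cyclic and let $Y$ be a cobordism for $h$. If $R$ is special, assume also that the $\ol\Gamma$-structure on $\partial M$ extends over $M$ in such a way that $Y\cup-M$ bounds. Then $R$ and $R'$ are concordant.
\end{proposition}

\begin{proof}
Ambient bordisms preserve the hypotheses, so we may take $Y$ as in Lemma \ref{cyclic}.

\emph{Abstract surgery.} The closed manifold $Y\cup-M$ is null-homologous in $W_\Gamma$, so it bounds over $B\Gamma$. Let $V$ be a connected bordism rel boundary from $Y$ to $M$ over $B\Gamma$. In the special case, choose $V$ with a $\ol\Gamma$-structure. Give $V$ a handle decomposition on $Y$ with no $0$- or $4$-handles.

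Since $\pi_1(Y)\to\Gamma$ is onto, the core of each $1$-handle can be completed by a path in $Y$ to a circle that is trivial in $\Gamma$. Surger $V$ along this circle, choosing in the special case the framing over which the structure extends. This replaces a boundary summand $S^1\times D^3$ by $S^2\times D^2$, and so trades the $1$-handle for a $2$-handle. Since $\pi_1(M)\to\Gamma$ is onto, the $3$-handles can be traded in the same way.

Thus $M$ is obtained from $Y$ by surgery on a framed link whose components lift to circles in $Y_o$. In the special case, the spin structure of $Y_o$ extends over the lifted $2$-handles.

\emph{Ambient surgery.} Let $c\subset Y_o$ be a lifted component, with tangent vector $\dot c$ and framing $(e_1,e_2)$. For a unit field $v$ along $c$ normal to $Y_o$, the frames $(\dot c,e_1,e_2,v,iv)$ along the push-off of $c$ give a loop $x_v$ in $\Fr U_Y$. Let $\epsilon\in\pi_1(\Fr U_Y)$ be the image of the generator of $\pi_1(SO(5))$. Let $\mu$ be a meridian of $Y_o$ with the rotating frame of Subsection \ref{spinsec}. The group $\pi_1(\Fr U_Y)$ is generated by $\mu$ and the central element $\epsilon$, so it is abelian. Adding a twist to $v$ changes $x_v$ by $\pm\mu$. We claim that $v$ can be chosen with $x_v=\epsilon$.

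Suppose that $R$ is ordinary. Take $a$ as in the definition, and put $k=a\cdot R_o$. Represent $a$ by a sphere transverse to all $Y_s$, and delete small disks around the intersection points. The meridians of $Y_s$ for $s\neq o$ cancel in homology. A meridian of $Y_o$ with a frame that extends over its disk represents $\mu+\epsilon$. So the punctured sphere gives the relation $k(\mu+\epsilon)=w_2(a)\epsilon$ in $H_1(\Fr U_Y)$. As $k+w_2(a)$ is odd, $\epsilon=k\mu$. Hence $\mu$ generates, and the claim follows.

Suppose that $R$ is special. Twist $v$ so that $x_v\in\{0,\epsilon\}$. The spin structure of $Y_o$ extends over the $2$-handle, so the loop $(\dot c,e_1,e_2)$ does not lift to a loop in it. By the definition of the induced structure, $x_v$ does not lift to a loop in the characteristic structure. So $x_v\ne0$, and the claim follows again.

The equation $x_v=\epsilon$ says that the push-off of $c$ bounds a disk in $U_Y$, and that $x_v$ differs by one full rotation from a framing of $T\wt W$ over this disk. Extend the disk along $v$ to a disk $D$ bounded by $c$, and project it to $W$. Since $\dim W=5$, general position makes the disks for all components of the link embedded and disjoint, with interiors off $Y$. The pair $(\dot c,v)$ rotates once relative to a framing of $TD$, and $\pi_1(SO(3))\to\pi_1(SO(5))$ is an isomorphism. So $(e_1,e_2,iv)$ extends to a framing of the normal bundle of $D$. Thickening $D$ along $e_1$ and $e_2$ gives an embedded $4$-dimensional $2$-handle attached to $Y$ with the prescribed framing. Surgery along all these handles turns $Y$ into a submanifold diffeomorphic to $M$ rel boundary. This is a concordance.
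\end{proof}

\subsection{Removing the singular point}

\begin{proof}[Proof of Theorem \ref{ordinary}]
Suppose that $\fq(h)=0$, and let $Y$ be a singular cobordism given by Proposition \ref{existence}. We show that $\Rel=\pi_4(T)$. Let $t\ne u$. Since $R$ is ordinary, there is $a$ with $\lambda^t(a)=0$ and $a\cdot R_t+w_2(a)$ odd. By Lemma \ref{pi4}, $r(a;t,u)=\eta_{tu}$. For $s\neq t$, Lemma \ref{blocks} gives $b$ with $\lambda^t(b)=s$, and $r(b;t,u)$ differs from $[\iota_s,[\iota_t,\iota_u]]$ by a multiple of $\eta_{tu}$. So $\Rel$ contains all the generators in Lemma \ref{pi4}.

By Lemma \ref{spheremove}, we may arrange that $\ell(Y)=0$. Cap off $Y$ inside $B$ and apply Proposition \ref{surgery}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Suppose that the three invariants of $h$ vanish. By parts (iii) and (ii) of Proposition \ref{effects}, there are a singular cobordism $Y$ and a structure on $M$ with $\kappa(Y)=0$ in $\wt\K$. Choose $g_s\in\pi$ with $g_ss=o$ for each $s$. The formula
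\[\Big(\theta,\sum_g\xi_g\,g\Big)\longmapsto\Big(\theta+\sum_g\xi_g\,\tau\big(g_{g^{-1}o}\,g^{-1}\big),\ \sum_g\xi_g\,g^{-1}o\Big)\]
kills the defining relations, so it gives a homomorphism $\wt\K\to\Omega\oplus\F[S]$. It sends $\kappa(Y)$ to $([Y\cup-M],\Arf\ell(Y))$, where the sections are now those with $g_F=g_s$ on all components labeled $s$. So both entries vanish.

By Lemma \ref{arf}, $\ell(Y)\in\Rel$. Sphere moves therefore achieve $\ell(Y)=0$, and they keep $\kappa(Y)=0$. Cap off $Y$ by a labeled submanifold $Z\subset B$. The chosen sections extend over $Z$, because they depend only on the labels. So the closed manifold $(Y\cup Z)\cup-M$ has the same class in $\Omega$ as $Y\cup-M$, namely zero. Since the closed bordism group injects into $\Omega$, this manifold bounds. Apply Proposition \ref{surgery} to $Y\cup Z$.
\end{proof}

\section{Realization and sharpness}\label{lastsec}

\subsection{Surfaces with a transverse sphere}
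The surfaces constructed below are modeled on the tubed surfaces of \cite{G}.

\begin{proof}[Proof of Theorem \ref{classification}]
Let $G$ be the transverse sphere. Every surface homotopic to $R$ is ordinary and has $A=0$. By \eqref{additive} and Theorem \ref{ordinary}, two such surfaces determine the same orbit if and only if they are concordant. It remains to realize every element of $Q(R)$. By \eqref{additive}, it suffices to realize the class of one element $\theta\in\Theta_{tu}$ by a homotopy to a surface that still has $G$ as a transverse sphere.

Choose a circle $c\subset X\setminus(R\cup G)$ with a lift to $\wt X/\Theta_{tu}$ representing $\theta$. Identify its tubular neighborhood with $N(c)$. The labeled surface $E(c)$ consists of one or two tori. The Hopf link in $D^3\times1$ bounds two disks in $D^3\times I$ that meet once and are exchanged by the involution. So $E(c)$ bounds labeled solid tori in $X\times I$ whose only double curve is a copy of $c$. Together with $R\times I$, they form an immersed cobordism from $R$ to $R\sqcup E(c)$. After reversing $c$ if necessary, its invariant is $[\theta]$.

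Tube each torus to $R$ along an arc that respects labels and misses $G$. On each torus choose one component of one Hopf link fiber, using different fibers for different tori. This circle bounds a framed disk in its $D^3$, and the interior of the disk meets the surface once. Remove that intersection by tubing the disk, along an arc in the surface, to its own parallel copy of $G$. The arcs can be chosen disjoint from each other and from the circles, since the complement of the circles is connected. We obtain disjoint embedded disks that miss $G$, and they are framed because $G$ is. Compress along them. The resulting surface $R'$ has $G$ as a transverse sphere.

The traces of these surgeries add no double points. So we have a labeled immersed cobordism $Y$ from $R$ to $R'$ with $\fq(Y)=[\theta]$. Abstractly, each torus contributes a $1$-handle on $\Sigma\times I$ and a $2$-handle along its belt circle. Hence $Y$ is the connected sum of $\Sigma\times I$ with one or two copies of $S^1\times S^2$. Since $\pi_1(\Sigma)\to\Gamma$ is onto, each summand can be removed by surgery on a circle that runs through it once and is null-homotopic in $W_\Gamma$. So $Y$ is bordant over $W_\Gamma$, rel boundary, to a map of $\Sigma\times I$. This map parametrizes $R'$ and projects to a homotopy $h$. By Lemma \ref{fqhom}, $\fq(h)=[\theta]$.
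\end{proof}

\begin{example}\label{tori}
Let $X=(S^1\times S^3)\#(S^2\times S^2)$. Let $R$ be the torus obtained from $S^2\times\pt$ by adding a handle that runs $n\geq1$ times around $S^1$ and misses $G=\pt\times S^2$. Here $\pi=\Z$ and $S=\Z/n$. There are $\lfloor n/2\rfloor$ orbits in $\pairs$, each with infinite cyclic stabilizer, so $Q(R)=\Z^{\lfloor n/2\rfloor}$.

The $n$ lifts of $R$ to $\wt X/\Gamma$ have different homology classes, so every self-homotopy $j$ preserves the labels. Then $z(j)$ is represented by $R\times I$ together with disjoint copies of $\pt\times S^3$, since this sphere generates $H_3(W_\Gamma)$. All double curves lie in these $3$-spheres, so $\fq(j)=0$. The action on $Q(R)$ is therefore trivial, and $\fq$ is a bijection from the concordance classes of tori homotopic to $R$ onto $\Z^{\lfloor n/2\rfloor}$.
\end{example}

\subsection{Surfaces without a dual}

\begin{example}
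For a knot $K\subset S^3$, the torus $S^1\times K\subset S^1\times S^3$ is special, with $\Gamma=\pi$ and $A=\Z$. Let $O$ be the unknot. We claim that $S^1\times K$ is concordant to $S^1\times O$ if and only if $\Arf(K)=0$.

On any oriented surface $F\subset S^3\times I$ from $K$ to $O$, the induced spin structure is bounding on both boundary circles and has Arf invariant $\Arf(K)$ \cite{R}. Now $Y=S^1\times F$ is a cobordism for a product homotopy, and $Y\cup-M$ is the product of $S^1$ with a closed spin surface of Arf invariant $\Arf(K)$. If this is zero, Proposition \ref{surgery} applies. Conversely, a generic concordance meets $\pt\times S^3\times I$ in such a surface $F$. This $F$ is a fiber of a map $T^2\times I\to S^1$, which is homotopic rel boundary to a map whose fiber is an annulus. So $F$ is spin bordant rel boundary to an annulus, and $\Arf(K)=0$.
\end{example}

We finish with the case in which $A(R)$ is not cyclic. The obstructions below are the simplest ones of Milnor type. Higher ones are used by Miller and Stees \cite{MS} to distinguish $2$-knots and $2$-links.

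\begin{proof}[Proof of Theorem \ref{sharp}]
Write $U_R$ for the complement of the sheets of $R$ in the universal cover. If $Y$ is a concordance from $R$ to $R'$, then the Thom isomorphism and the five lemma show that
\begin{equation}\label{homeq}
U_R\longrightarrow U_Y\longleftarrow U_{R'}
\end{equation}
are homology equivalences.

(i) Call a loop on a surface \emph{unlinked} if it lifts to a loop in some sheet $s$ and a push-off of that lift is homologous in the complement of the sheets to a multiple of $m_s$. This does not depend on the lift or the push-off. By \eqref{homeq}, concordant surfaces have the same unlinked loops.

A loop $\gamma$ running once over the trivial handle of $R^+$ bounds a disk with interior off $R^+$, so it is unlinked. Since $A(R)$ is not cyclic, there is $t$ with $m_t\notin\langle m_o\rangle$. Drag the middle of the handle along an arc and once through $R$, in such a way that the lift of the handle attached to $R_o$ passes through $R_t$. This is a homotopy $h$ from $R^+$ to an embedded surface $R'$. Its only double curve lies in a small ball, so $\fq(h)=0$. For $R'$, the push-off of $\gamma$ represents $\pm m_t$ modulo $m_o$. So $\gamma$ is no longer unlinked, and $R'$ is not concordant to $R^+$.

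(ii) Let $X'=X\#(S^2\times S^2)$; this does not change $A=A(R)$. For a sphere $R$ in $X'$, let $Z(R)\subset H_2(\wt X')$ be the image of the kernel of the natural map $H_2(U_R)\to H_2(A;\Z)=\bigwedge^2A$. By \eqref{homeq}, $Z(R)$ is a concordance invariant.

Choose $s,t$ with $m_s\wedge m_t\ne0$. Take a two-component unlink of spheres in $S^4$, and surger $S^4$ along a circle representing the commutator of the meridians, so as to obtain $S^2\times S^2$. There is now a map of a torus to the complement of the link that sends the two generators of $\pi_1$ to the two meridians. Let $a$ be its homology class. This torus and the belt sphere of the surgery generate $H_2(S^2\times S^2)$ and miss the link. So both components of the link are null-homotopic.

In $X'$, tube $R$ to the two components so that, in one lift of the summand, they join the sheets $s$ and $t$. Choose the tubes to miss the torus, and call the resulting sphere $R'$. Contracting the two components inside the summand gives a homotopy $h$ from $R$ to $R'$. Its double curves lie in the simply connected summand, so $\fq(h)=0$.

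The class $a$ is represented by a sphere in the lifted summand, which lies in $U_R$. So $a\in Z(R)$. The map $H_2(U_{R'})\to H_2(\wt X')$ is injective, because the sheets have $H_1=0$. The only preimage of $a$ is therefore the class of the torus, which maps to $\pm m_s\wedge m_t\neq0$. So $a\notin Z(R')$, and $R'$ is not concordant to $R$.
\end{proof}

\begin{remark}
Part (ii) applies to the unknotted sphere in $(S^1\times S^3)\#\CP^2$, which is ordinary and has $Q(R)=0$. So the hypothesis on $A(R)$ cannot be dropped even for spheres with $\pi=\Z$.

Two questions remain open here. First, the condition $\bigwedge^2A\neq0$ is equivalent to $A$ being noncyclic when $A$ is finitely generated, but not for groups such as $\Z[\frac12]$. For those groups we have a counterexample only after adding a handle. Second, without a transverse sphere we have not determined which values of the invariants occur.
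\end{remark}

\end{document}
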